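\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\CCS}{\textsc{Constrained Connectivity-Sum}}
\newcommand{\CCD}{\textsc{Constrained Connectivity-Degree}}

\begin{document}

\title{Polynomial Hardness of Constrained Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Constrained Connectivity, every pair of vertices of an undirected graph has a \emph{safe set}, and we want a sparse subgraph that connects each pair inside its safe set. Dinitz and Wilfong introduced the problem to model iBGP overlays. For complete graphs they gave an $\tilde O(\sqrt n)$-approximation and proved $\Omega(\log n)$-hardness. For general graphs they derived $2^{\log^{1-\epsilon}n}$-hardness from Label Cover.

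We show that the true hardness is polynomial in both cases, whether one minimizes the number of edges or the maximum degree. On complete graphs it is NP-hard to approximate the problem within $n^c$, for an absolute constant $c>0$. On general graphs there is no $n^{1/4-\epsilon}$-approximation unless $\mathrm{NP}\subseteq\mathrm{BPP}$. We also show that the flow LP has integrality gap $\Omega(n^{1-\epsilon})$ on general graphs, where the exponent is optimal.

No polynomial NP-hardness is known for Label Cover, and we do not assume any. In our reduction a safe path spells out a whole witness while remembering only two hash values of it. Each costly edge depends on just one of the two hash functions, and this forces a cheap solution to keep to a short list of witnesses.
\end{abstract}

\section{Introduction}

Routers inside an Autonomous System exchange routes over an iBGP overlay. Dinitz and Wilfong~\cite{DW} showed that an overlay is correct exactly when every two routers are joined by a path that stays inside a set of routers determined by that pair. Allowing these sets to be arbitrary led them to the Constrained Connectivity problem. Their approximation algorithms for iBGP are algorithms for this problem on the complete graph.

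Those algorithms have polynomial ratios, while the known lower bounds are subpolynomial. Many network design problems have a gap of this kind, for a common reason. Their lower bounds come from Label Cover or its minimization version \textsc{Min-Rep}, and polynomial hardness of Label Cover is a long-standing conjecture. In this paper we prove polynomial hardness of Constrained Connectivity without that conjecture.

\subsection{Constrained Connectivity}

An instance consists of an undirected graph $G=(V,E)$ on $n$ vertices and a \emph{safe set} $S(u,v)\supseteq\{u,v\}$ for each pair $u,v\in V$. A subgraph $H=(V,F)$ of $G$ is \emph{safely connected} if, for all $u$ and $v$, the induced graph $H[S(u,v)]$ contains a path from $u$ to $v$. There are two objectives:
\begin{enumerate}
\item \CCS{} minimizes the number of edges of $H$;
\item \CCD{} minimizes the maximum degree of $H$.
\end{enumerate}
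We consider only feasible instances. Returning $G$ itself is then an $n$-approximation for either objective. All instances constructed in this paper are \emph{symmetric}, that is, $S(u,v)=S(v,u)$.

\subsection{Summary of Main Results}

For $G=K_n$, the bounds of~\cite{DW} are $\Omega(\log n)$ and $\tilde O(\sqrt n)$. In Section~\ref{sec:complete} we show that the answer is polynomial.

\medskip\noindent
{\bf Theorem~\ref{thm:complete}.} There is a constant $c>0$ such that both Constrained Connectivity problems on $K_n$ are NP-hard to approximate within $n^c$.
\medskip

The same section shows that \CCS{} on arbitrary graphs reduces to the case of complete graphs, with a polynomial increase in size and a constant loss in the ratio. In Section~\ref{sec:general} we obtain an explicit exponent for general graphs.

\medskip\noindent
{\bf Theorem~\ref{thm:general}.} Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, neither Constrained Connectivity problem has a polynomial-time $n^{1/4-\epsilon}$-approximation for any constant $\epsilon>0$.
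\medskip

The previous bound was $2^{\log^{1-\epsilon}n}$, assuming that NP does not have quasi-polynomial-time algorithms. The new bound carries over to undirected bulk-robust $s$--$t$ connection (Corollary~\ref{cor:bulk}). Our graph construction also determines the exponent of the integrality gap of the flow LP. The lower bounds in~\cite{DW} were $\Omega(n^{1/3-\epsilon})$ for the number of edges and $\Omega(n^{1/9-\epsilon})$ for the degree.

\medskip\noindent
{\bf Theorem~\ref{thm:gap}.} For both objectives and every constant $\epsilon>0$, the flow LP has integrality gap $\Omega(n^{1-\epsilon})$.
\medskip

The idea behind the hardness results is as follows. A path chooses the bits of a witness one at a time. It cannot remember them, so it keeps a linear hash of the bits chosen so far. One hash function is not enough, because a dishonest solution can buy the edges of a few colliding strings and move freely between them. We therefore keep two independent hashes, and arrange that each costly edge is shared by all demands that use one given hash function. A string that is supported for a $\mu$ fraction of the hash functions is then usable by only a $\mu^2$ fraction of the demands. A cheap solution supports few strings well, and the squaring lets us take a union bound over all their neighbors. So for most demands no path can leave the short list of well-supported strings. If the formula is unsatisfiable, a PCP test rejects that entire list.

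These results leave several questions unanswered. The constant $c$ is small, and we have not optimized it. We do not determine the optimal hardness exponent on general graphs, which lies between $1/4$ and $1$. Our paths are long, so the proof does not give polynomial hardness of Label Cover. Finally, we make no claim about the geometrically defined safe sets of iBGP. Theorem~\ref{thm:complete} says only that a subpolynomial algorithm for iBGP has to use their special structure.

\subsection{Related Work}

The closest work is~\cite{DW}. We know of no later improvement to its lower bounds in the literature. Its bound for general graphs uses \textsc{Min-Rep}, introduced by Kortsarz~\cite{Kor} to prove hardness of spanners. Polynomial hardness of \textsc{Min-Rep} would follow from the Projection Games Conjecture~\cite{Mos}, a strong form of the Sliding Scale Conjecture~\cite{BGLR}. The PCP of Dinur, Harsha and Kindler~\cite{DHK} has polynomially small error, but makes a growing number of queries.

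Two recent lines of work also use direct algebraic encodings. Polynomial NP-hardness has been obtained for the closest vector and nearest codeword problems; see~\cite{Gao} and its references. For Directed Steiner Tree, Azar, Panigrahi and Vardi~\cite{APV}, Belgi and Nutov~\cite{BN}, and Hajiaghayi and Yun~\cite{HY} prove superpolylogarithmic hardness under hypotheses stronger than $\mathrm P\ne\mathrm{NP}$. Their reductions already let a path choose an assignment in stages and keep only short summaries of it. In ours the summary has logarithmic length although there are polynomially many stages, and soundness comes from the pair of hash functions.

We use several established tools. Our PCP is H{\aa}stad's~\cite{Has}. The property we need from hash functions is a weighted form of list recovery~\cite{GS,GI}. We obtain it from polynomial fingerprints and from the maximum load of linear hashing, for which Alon et al.~\cite{ADMPT} prove much sharper bounds than we need. Section~\ref{sec:general} uses Bene\v{s} networks~\cite{Ben,Lei} and dense unions of induced matchings~\cite{RS,AMS}.

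\section{Preliminaries}

We write $[k]=\{1,\dots,k\}$. We use the Chernoff bound in the following form: if $Z$ is a sum of independent $[0,1]$-valued variables and $t\ge6\,\E Z$, then $\Pr[Z\ge t]\le2^{-t}$.

\subsection{Switching Systems}

It is convenient to separate the edges that we pay for from the way they are wired together. A \emph{switching system} consists of a set $\Sigma$ of \emph{switches} and a nonempty list of \emph{networks}. A network is an undirected loopless multigraph with two distinct special nodes, its source and its sink. Its edges are labeled by distinct switches. The same switch may occur in many networks.

A set $A\subseteq\Sigma$ \emph{connects} a network if some source--sink path has all its labels in $A$. It is \emph{feasible} if it connects every network. In all our systems $\Sigma$ is feasible, and $\OPT\ge1$ denotes the smallest size of a feasible set. \CCS{} is the special case in which the switches are the edges of $G$ and the networks are the graphs $G[S(u,v)]$.

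A system is \emph{$(T,W)$-slotted} if it has the following structure. The switches are partitioned into $T$ \emph{slots}. Each slot is partitioned into at most $W$ \emph{bundles} of at most $W$ switches each. Every network uses switches from at most one bundle of each slot.

\subsection{Tests with Few Accepting Views}

A \emph{view} is an assignment of bits to some of the coordinates in $[d]$. A \emph{test} is a list of views. A vector $x\in\F_2^d$ \emph{passes} the test if it agrees with at least one of its views.

\begin{theorem}[H{\aa}stad~\cite{Has}, with standard error reduction]\label{thm:pcp}
For every $\delta>0$ there is a deterministic algorithm that takes a 3CNF formula $\varphi$ and an integer $\ell\ge2$, runs in time polynomial in $|\varphi|$ and $\ell$, and outputs a list $\cT$ of tests on $\F_2^d$. The dimension $d$ is polynomial in $|\varphi|$ and does not depend on $\ell$. Each test has at most $K=O(\ell^\delta)$ views. Moreover:
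\begin{enumerate}
\item if $\varphi$ is satisfiable, some vector passes every test;
\item otherwise, every vector passes at most a $1/(10\ell)$ fraction of the tests.
\end{enumerate}
\end{theorem}

To obtain this form, start from a verifier with logarithmic randomness, perfect completeness and amortized free bit complexity at most $\delta/2$~\cite{Has,HK}. It has constant soundness error $s$, which we may take to be at most $1/4$, and at most $s^{-\delta/2}$ accepting views per random string. Run it $k$ times on the same proof, using a walk on a constant-degree expander~\cite{IZ}. The error becomes at most $(2s)^k\le s^{k/2}$, and there are at most $(s^{-k/2})^\delta$ views. Take the least $k$ with $s^{k/2}\le1/(10\ell)$.

By adding unused coordinates we assume that $d\ge|\varphi|$ and that no view assigns coordinate $d$. We also assume that every test has a view, since otherwise $\varphi$ is visibly unsatisfiable.

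\subsection{The Flow LP}

The flow LP of~\cite{DW} gives each edge a capacity $c_e\in[0,1]$. For each pair $u,v$ separately, the capacities must support one unit of flow from $u$ to $v$ in $G[S(u,v)]$. The objective is $\sum_e c_e$ or $\max_v\sum_{e\ni v}c_e$. Every vertex needs incident capacity at least $1$, so both integrality gaps are at most $n$.

\section{Hardness of Switching Systems}\label{sec:switch}

\subsection{Hash Families}

A \emph{hash family} is a list $\cH$ of $Q$ linear maps from $\F_2^d$ to an $\F_2$-vector space $Y$ of size $R$. Repeated maps count as different members. We call $\cH$ \emph{$(L,\ell,M)$-good} if
\[
\sum_{x\in X}\E_{h\in\cH}\bigl[\sigma_h(h(x))\bigr]\le M
\]
for every set $X\subseteq\F_2^d$ of size at most $\ell$ and every choice of functions $\sigma_h:Y\to[0,1]$ with $\sum_y\sigma_h(y)\le L$ for all $h$. Informally, choosing $L$ values for each hash function captures at most $M$ elements of $X$ on average.

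We use two families. The first is explicit, and the second has a smaller range.

\begin{lemma}\label{lem:explicit}
Let $R\ge d\ell^2$ be a power of two. The $R$ maps $h_a(x)=\sum_{i=1}^d x_ia^{i-1}$, for $a\in\F_R$, form an $(L,\ell,L+1)$-good family for every $L$.
\end{lemma}
\begin{proof}
If $b$ elements of $X$ have hash value $y$, they contribute $b\,\sigma_h(y)\le\sigma_h(y)+\binom b2$. So $\sum_{x\in X}\sigma_h(h(x))$ is at most $L$ plus the number of colliding pairs in $X$. Two distinct vectors collide for fewer than $d$ values of $a$. The expected number of colliding pairs is therefore at most $\binom\ell2d/R\le1$.
\end{proof}

\begin{lemma}\label{lem:random}
Let $k\ge2$ be an integer, let $R$ be a power of two, and put $\kappa=6(2^k+2R^{1/k})$. With probability at least $1-2^{-dR}$, a list of $Q=dR^2$ independent uniformly random linear maps is $(L,R,\kappa L)$-good for every $L$.
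\end{lemma}
\begin{proof}
Fix a nonempty $X$ with $|X|\le R$, and let $b(h)=\max_y|X\cap h^{-1}(y)|$. Let $Z(h)$ count the ordered, affinely independent $k$-tuples from $X$ on which $h$ is constant. A random linear map is constant on such a tuple with probability $R^{1-k}$, so $\E Z\le R$.

Suppose that $b(h)\ge2^k$, and choose $k$ points one at a time from a largest set $X\cap h^{-1}(y)$. At each step, the affine span of the earlier points excludes at most half of this set. Thus $Z(h)\ge(b(h)/2)^k$. It follows that $b\le2^k+2Z^{1/k}$ always holds, and Jensen's inequality gives $\E b\le\kappa/6$.

Apply the Chernoff bound to the $Q$ variables $b(h)/R$. The average of $b(h)$ over the list exceeds $\kappa$ with probability at most $2^{-\kappa Q/R}\le2^{-2dR}$. There are at most $2^{dR}$ choices of $X$. So with the stated probability the average is at most $\kappa$ for all of them. This suffices, because $\sum_{x\in X}\sigma_h(h(x))\le L\,b(h)$.
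\end{proof}

\subsection{The Construction}

Fix a formula $\varphi$ and an $(L,\ell,M)$-good family $\cH$ such that
\begin{equation}\label{eq:condition}
\ell\ge20dM^2.
\end{equation}
Let $\cT$ be the tests given by Theorem~\ref{thm:pcp} for this $\ell$.

There are $T=4Kd$ slots, indexed by $\tau\in[2]\times[K]\times[d]\times\F_2$. For each slot $\tau$ and each $h\in\cH$ there is a bundle of $R^2$ switches
\[
(\tau,h,y,z),\qquad y,z\in Y.
\]
The entry $y$ is a claimed value of $h$. The entry $z$ lets a path carry the value of a second hash function through the switch.

There is one network for every tuple
\[
(h_1,h_2,z_1,z_2,t)\in\cH^2\times Y^2\times\cT.
\]
It has one \emph{branch} for each view of $t$. The branch for the $j$th view has nodes $(j,i,y_1,y_2)$, where $0\le i\le d$ is the \emph{level} and $y_1,y_2\in Y$. Say that a bit $b$ is \emph{allowed} at $i\in[d]$ if this view leaves coordinate $i$ unassigned or assigns it $b$. Let $e_i$ be the $i$th unit vector. For every $i\in[d]$, every $b$ allowed at $i$, and all $y_1,y_2\in Y$, join
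\[
(j,\,i-1,\,y_1,\,y_2)\quad\text{to}\quad
\bigl(j,\,i,\,y_1+b\,h_1(e_i),\,y_2+b\,h_2(e_i)\bigr)
\]
by a path of two edges with a new middle node. We call this path a \emph{link in layer $i$ with bit $b$}. Its two edges are labeled
\begin{equation}\label{eq:labels}
\bigl((1,j,i,b),\,h_1,\,y_1,\,y_2+z_1\bigr)
\quad\text{and}\quad
\bigl((2,j,i,b),\,h_2,\,y_2,\,y_1+z_2\bigr).
\end{equation}
Finally, merge the nodes $(j,0,0,0)$ of all branches to form the source, and merge all nodes of level $d$ to form the sink.

The labels within a network are distinct, and the system is $(T,\max\{Q,R^2\})$-slotted.

\begin{lemma}\label{lem:yes}
If $\varphi$ is satisfiable, there is a feasible set with $R$ switches from each bundle. In particular, $\OPT\le TQR$.
\end{lemma}
\begin{proof}
Let $x$ pass all tests, and write $x^{<i}=\sum_{r<i}x_re_r$. For every slot $\tau=(a,j,i,b)$ and every $h$, take the switches $(\tau,h,h(x^{<i}),z)$ for all $z\in Y$. In any network, choose a branch whose view agrees with $x$, and follow the links with bits $x_1,\dots,x_d$. The link in layer $i$ starts at hash values $h_1(x^{<i})$ and $h_2(x^{<i})$, so both of its switches have been taken.
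\end{proof}

\subsection{Soundness}

Fix a set $A$ of switches. For $h\in\cH$, let
\[
A_h=\{(y,z):(\tau,h,y,z)\in A\text{ for some }\tau\}.
\]
Call $x\in\F_2^d$ \emph{open} in the network $(h_1,h_2,z_1,z_2,t)$ if
\[
(h_1(x),\,h_2(x)+z_1)\in A_{h_1}
\quad\text{and}\quad
(h_2(x),\,h_1(x)+z_2)\in A_{h_2}.
\]
Since the networks are undirected, a path may move down as well as up. The next lemma covers all such paths.

\begin{lemma}\label{lem:walk}
If $A$ connects the network $(h_1,h_2,z_1,z_2,t)$, there is a sequence of open vectors that begins with $0$, ends with a vector passing $t$, and changes at most one coordinate at each step.
\end{lemma}
\begin{proof}
Take a simple source--sink path with labels in $A$. Branches meet only at the source and sink, so the path stays in one branch. It consists of whole links, because middle nodes have degree two.

Maintain a vector $x$ along the path. Start with $x=0$, and add $b\,e_i$ whenever the path crosses a link in layer $i$ with bit $b$, in either direction. The hash functions are linear over $\F_2$, so at each node $(j,i,y_1,y_2)$ before the sink we have $y_1=h_1(x)$ and $y_2=h_2(x)$. Define the \emph{base} of a link on the path to be the value of $x$ at its lower end. By~\eqref{eq:labels}, every base is open. We claim that the bases form the required sequence.

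The first base is $0$. Suppose two consecutive links meet at a node of level $i$, where the current vector is $x$. A link above this node has base $x$, and a link below it has base $x$ or $x+e_i$. So consecutive bases differ in at most one coordinate.

The last base is the value of $x$ at a node of level $d-1$. By that point the path has crossed every layer $i<d$ an odd number of times. If the view of the branch assigns $b$ to coordinate $i$, then all these crossings used bit $b$, and hence $x_i=b$. No view assigns coordinate $d$, so the last base passes $t$.
\end{proof}

\begin{lemma}\label{lem:no}
If $\varphi$ is unsatisfiable and $|A|\le LQR/10$, then $A$ connects at most half of the networks.
\end{lemma}
\begin{proof}
Call $h$ \emph{expensive} if $|A_h|>LR$. Since $\sum_h|A_h|\le|A|$, at most a tenth of $\cH$ is expensive. Let $\sigma_h=0$ if $h$ is expensive, and otherwise let
\[
\sigma_h(y)=\frac{|\{z:(y,z)\in A_h\}|}{R}.
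\]
Then $\sum_y\sigma_h(y)\le L$ for all $h$. Put $\mu(x)=\E_h[\sigma_h(h(x))]$.

Choose a network uniformly at random, and let $\mathcal E$ be the event that neither $h_1$ nor $h_2$ is expensive. Given $h_1$ and $h_2$, the shifts $z_1,z_2$ are independent and uniform. Hence, for every fixed $x$,
\begin{equation}\label{eq:square}
\Pr[\mathcal E\text{ holds and }x\text{ is open}]
=\E_{h_1,h_2}\bigl[\sigma_{h_1}(h_1(x))\,\sigma_{h_2}(h_2(x))\bigr]
=\mu(x)^2.
\end{equation}

Let $X$ consist of the $\min\{\ell,2^d\}$ vectors with the largest values of $\mu$, with ties broken arbitrarily. This set does not depend on the random network. Since $\cH$ is good, $\sum_{x\in X}\mu(x)\le M$. Every $x\notin X$ therefore has $\mu(x)\le M/\ell$. Let $X'$ be the set of vectors outside $X$ that are equal to $0$ or differ from a member of $X$ in one coordinate. Then $|X'|\le d\ell+1\le2d\ell$.

Suppose $A$ connects the network. The sequence from Lemma~\ref{lem:walk} either stays in $X$ or has a first vector outside $X$, which lies in $X'$. So at least one of the following occurs.
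\begin{enumerate}
\item $\mathcal E$ fails. This has probability at most $1/5$.
\item Some vector in $X$ passes $t$. By Theorem~\ref{thm:pcp}, this has probability at most $|X|/(10\ell)\le1/10$.
\item $\mathcal E$ holds and some vector in $X'$ is open. By~\eqref{eq:square} and~\eqref{eq:condition}, this has probability at most $2d\ell(M/\ell)^2\le1/10$.
\end{enumerate}
The three bounds sum to less than $1/2$.
\end{proof}

\begin{theorem}\label{thm:switch}
There is a constant $c_0>0$ such that it is NP-hard to approximate the optimum of a switching system of total size $s$ within $s^{c_0}$.
\end{theorem}
\begin{proof}
Take $\delta=1/4$, $L=d^5$, $M=2L$ and $\ell=80dL^2$, so that~\eqref{eq:condition} holds. Use the family of Lemma~\ref{lem:explicit} with the smallest permitted $R$. The system is built deterministically in time $d^{O(1)}$. By Lemmas~\ref{lem:yes} and~\ref{lem:no}, its optimum is at most $TQR$ if $\varphi$ is satisfiable, and more than $LQR/10$ otherwise. Here $T=4Kd=O(d^{5/4}L^{1/2})$. The ratio of the two bounds is $L/(10T)=\Omega(d^{5/4})$.
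\end{proof}

\section{Constrained Connectivity on $K_n$}\label{sec:complete}

In a complete graph a solution can buy any shortcut, including the direct edge between a source and a sink. To make shortcuts useless we lay out each network in many ways. A copy of a switch will serve many layouts, while a shortcut will serve very few.

\begin{theorem}\label{thm:lift}
Given a switching system with optimum $\OPT$, one can compute in deterministic polynomial time an integer $q$ and symmetric safe sets on a complete graph, whose optima for the two objectives satisfy
\[
\tfrac12q^5\,\OPT\le\OPT_{\rm sum}\le2q^5\,\OPT,
\qquad
q^2\,\OPT\le\OPT_{\rm deg}\le3q^2\,\OPT.
\]
In particular, this applies to any instance of \CCS{} on an arbitrary graph.
\end{theorem}

Let the system have $m$ networks with disjoint node sets, and let $s_j,t_j$ be the source and sink of network $j$. We first build an auxiliary graph $B$. It contains every node of every network. For each switch $e$ it contains two \emph{ports} $e^-,e^+$, joined by a \emph{switch edge}. Whenever $e$ labels an edge of a network, we assign its two ports to the two ends of that edge. If port $p$ is assigned to node $v$, we add a path $p,w_1,w_2,v$ with two new inner vertices. The edges of these paths are called \emph{wires}.

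Let $B_j$ consist of the nodes, ports, switch edges and paths that belong to network $j$. The wires of $B_j$ partition its vertices into connected \emph{clusters}, one for each node of network $j$. This uses the fact that a switch occurs at most once in a network.

Let $N=|V(B)|+|\Sigma|$, so that $N\ge m+1$ and $N\ge\OPT$. Identify the vertices of $B$ and the switches with the distinct integers $1,\dots,N$. Choose a prime $q$ with $4N^4\le q\le8N^4$. Give each vertex of $B$ a \emph{color} in $\F_q^3$ as follows. For a port $p$ of a switch $e$, a node $v$, and a path $p,w_1,w_2,v$, set
\[
\chi(p)=(e,p,p),\qquad \chi(w_1)=(v,p,p),\qquad
\chi(w_2)=(v,v,p),\qquad \chi(v)=(v,v,v).
\]
Call two vertices \emph{far} if their colors differ in all three coordinates. The definition of $\chi$ gives the following property.
\begin{quote}
$(*)$ Two vertices in different clusters of $B_j$ are far, unless they are the two ports of one switch.
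\end{quote}

The complete graph has vertex set $V=\F_q^3\times\{0,1,\dots,m\}$. We call the two components of a vertex its \emph{position} and its \emph{sheet}. Every $\theta=(\alpha,\beta)\in\F_q^3\times\F_q^3$ defines a layout $f_\theta:V(B)\to V$. The position of $f_\theta(u)$ is
\[
\bigl(\alpha_i+\beta_i\chi_i(u)\bigr)_{i=1,2,3}+o(u),
\]
where $o(e^+)=(e,0,0)$ for each switch $e$, and $o(u)=0$ for every other vertex. The source $s_j$ is placed on sheet $j$. All other vertices are placed on sheet $0$.

If $u$ and $u'$ are far, the map from $\theta$ to their pair of positions is a bijection onto $\F_q^3\times\F_q^3$. In particular, the pair $\{f_\theta(s_j),f_\theta(t_j)\}$ determines both $j$ and $\theta$. We give this pair the safe set $f_\theta(V(B_j))$. Every remaining pair gets the safe set $V$.

For a switch $e$, let $E_e$ be the set of edges within sheet $0$ whose ends have first coordinates differing by $\pm e$. Since $q>2N$, the sets $E_e$ are disjoint and each has $q^5$ edges. The colors of $e^-$ and $e^+$ agree in the first coordinate and differ in the other two. So for uniform $\theta$, the edge $\{f_\theta(e^-),f_\theta(e^+)\}$ is uniform in $E_e$.

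\begin{lemma}\label{lem:liftyes}
There is a safely connected subgraph with at most $2q^5\,\OPT$ edges and maximum degree at most $3q^2\,\OPT$.
\end{lemma}
\begin{proof}
First join every two vertices, on any sheets, whose positions differ in at most one coordinate. This graph is connected, so it satisfies all pairs with safe set $V$. Its maximum degree is at most $3Nq\le q^2$, and it has at most $3N^2q^4\le q^5$ edges. Every layout maps each wire to one of these edges or to a single vertex. The offsets do not affect this, because a wire at a port changes only the first coordinate.

Now take an optimal set $A$ of switches and add $E_e$ for each $e\in A$. This adds $q^5\,\OPT$ edges and raises each degree by at most $2q^2\,\OPT$. Each $B_j$ has an $s_j$--$t_j$ path made of wires and switch edges from $A$. Its image under $f_\theta$ is a walk in our subgraph that stays in the safe set.
\end{proof}

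\begin{lemma}\label{lem:liftno}
If $H$ is safely connected and has at most $N^2q^5$ edges, then at least $\frac12q^5\,\OPT$ of its edges lie within sheet $0$.
\end{lemma}
\begin{proof}
Call $\theta$ \emph{bad} if it maps some two far vertices to vertices that are equal or adjacent in $H$. For uniform $\theta$, the positions of two far vertices are independent and uniform. Therefore
\[
\Pr[\theta\text{ is bad}]
\le\frac{N^2}{2}\left(\frac1{q^3}+\frac{2|E(H)|}{q^6}\right)
\le\frac{2N^4}{q}\le\frac12.
\]
Let $A_\theta$ be the set of switches $e$ such that $\{f_\theta(e^-),f_\theta(e^+)\}\in E(H)$.

Suppose $\theta$ is not bad, and fix $j$. By $(*)$, the images of the clusters of $B_j$ are disjoint. Also by $(*)$, every edge of $H$ between two of these images is the image of a switch edge of $B_j$, and that switch belongs to $A_\theta$. A safe path from $f_\theta(s_j)$ to $f_\theta(t_j)$ thus gives a source--sink walk in network $j$ with labels in $A_\theta$. This holds for all $j$, so $A_\theta$ is feasible. We conclude that
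\[
\frac{\OPT}{2}\le\E_\theta|A_\theta|
=\sum_{e\in\Sigma}\frac{|E(H)\cap E_e|}{q^5}.
\]
The sets $E_e$ are disjoint and lie within sheet $0$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
The upper bounds are Lemma~\ref{lem:liftyes}. For the lower bounds, let $H$ be safely connected. If $H$ has more than $N^2q^5$ edges, then its average degree is at least $2Nq^2$, and both bounds follow from $N\ge\OPT$. Otherwise Lemma~\ref{lem:liftno} gives at least $\frac12q^5\,\OPT$ edges on the $q^3$ vertices of sheet $0$. One of those vertices has degree at least $q^2\,\OPT$.
\end{proof}

\begin{theorem}\label{thm:complete}
There is a constant $c>0$ such that \CCS{} and \CCD{} on $K_n$ are NP-hard to approximate within $n^c$, even with symmetric safe sets.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:lift} to the systems of Theorem~\ref{thm:switch}. The size grows polynomially and the gap shrinks by a factor of at most $4$.
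\end{proof}

\section{Constrained Connectivity on General Graphs}\label{sec:general}

When we may choose the graph, a slotted system can be embedded much more economically. The number of vertices will be about the square root of the number of switches.

\subsection{Embedding a Slotted System}

Safe sets select vertices, while networks select switches. We bridge this difference by placing each bundle on an induced matching. The next lemma is a weak form of a result of Alon, Moitra and Sudakov~\cite{AMS}. We include a short proof by the standard sphere construction.

\begin{lemma}\label{lem:matchings}
For every fixed $\eta>0$, one can construct in time polynomial in $W$ a graph on $O(W^{1+\eta})$ vertices whose edges are partitioned into $W$ induced matchings of size $W$.
\end{lemma}
\begin{proof}
Fix an integer $k\ge2+2/\eta$, and let $C=\lceil(kW)^{1/(k-2)}\rceil$. Inner products of vectors in $[C]^k$ take at most $kC^2$ values, and $C^k/(kC^2)\ge W$. So we can choose a set $Z\subseteq[C]^k$ of $W$ vectors of equal Euclidean norm. Likewise, for each $z\in Z$ we can choose a set $X_z\subseteq[C]^k$ of $W$ vectors having the same inner product with $z$.

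The graph is bipartite, with sides $[C]^k$ and $[2C]^k$. Its matchings are $\{(x,x+z):x\in X_z\}$ for $z\in Z$. They are edge-disjoint, since an edge determines $z$. Suppose some edge joins $x$ to $x'+z$, where $x,x'\in X_z$. Then $z'=x'+z-x$ belongs to $Z$, and $\langle z',z\rangle=\|z\|^2=\|z'\|^2$. Hence $z'=z$ and $x'=x$, so the matching is induced. The number of vertices is $O(C^k)=O(W^{1+\eta})$.
\end{proof}

We also use the Bene\v{s} network~\cite{Ben,Lei}. For every power of two $P\ge2$, this is a connected graph of bounded degree with $O(P\log P)$ vertices, including $P$ inputs and $P$ outputs. For every permutation $\pi$, one can find in polynomial time vertex-disjoint paths joining input $p$ to output $\pi(p)$ for all $p$.

\begin{lemma}\label{lem:embed}
Fix $\eta>0$. Given a $(T,W)$-slotted system with at most $2TW^2$ networks, one can construct in polynomial time a symmetric Constrained Connectivity instance with $n=O(TW^{1+\eta}\log(TW))$ vertices and the following properties.
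\begin{enumerate}
\item There is one \emph{switch edge} for each switch. The other edges, called \emph{router edges}, form a connected spanning subgraph of bounded degree.
\item The slots occupy disjoint sets of vertices. Each bundle is placed on its own matching of size $W$, by an injection that may be chosen arbitrarily.
\item Each network $j$ has a pair $u_j,v_j$ such that contracting the router edges of $G[S(u_j,v_j)]$ gives that network, apart from isolated nodes. The vertex $u_j$ becomes the source and $v_j$ becomes the sink. All other pairs have safe set $V$.
\end{enumerate}
Consequently, the switch edges of a safely connected subgraph form a feasible set. Conversely, a feasible set together with all router edges is safely connected.
\end{lemma}
\begin{proof}
Take a separate copy of the graph of Lemma~\ref{lem:matchings} for each slot. Place the bundles of the slot on different matchings, and delete unused edges. Add two sets $U,U'$ of $\lceil\sqrt{2T}\,W\rceil$ vertices each, and give every network $j$ its own pair $(u_j,v_j)\in U\times U'$. Call all vertices created so far \emph{ports}. There are $O(TW^{1+\eta})$ of them.

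Add the smallest Bene\v{s} network that has an input for every port. Join each port $p$ to input $p$ and to output $p$. Subdivide each of these new edges, and each edge of the Bene\v{s} network, once. The resulting edges are the router edges. This gives the bound on $n$ and the first two properties.

Fix a network $j$. Its \emph{active} ports are $u_j$, $v_j$ and the ends of its switch edges. It uses at most one bundle from each slot, so its switch edges form an induced matching. Assign the two ports of each such edge to the two corresponding nodes of the network. Assign $u_j$ to the source and $v_j$ to the sink. Let $\pi$ cyclically permute the ports assigned to each node and fix all other inputs. Route $\pi$ through the Bene\v{s} network. For every active port $p$, this gives a route from $p$ through input $p$ and output $\pi(p)$ to the port $\pi(p)$. Let $S(u_j,v_j)$ consist of the vertices on these routes, including the subdivision vertices.

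Every router edge has a subdivision vertex as one end. So the only router edges induced by the safe set are those on the routes. They form disjoint cycles, one for each node that has a port. The only switch edges induced are those of network $j$. Contracting the cycles gives the third property.
\end{proof}

\subsection{Hardness}

\begin{theorem}\label{thm:general}
Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, neither \CCS{} nor \CCD{} has a polynomial-time $n^{1/4-\epsilon}$-approximation for any constant $\epsilon>0$. This holds even with symmetric safe sets.
\end{theorem}
\begin{proof}
Let $k\ge20$ be a constant integer, and put $\eta=1/k$. Use Theorem~\ref{thm:pcp} with $\delta=\eta$. Let $R$ be the least power of two with $R\ge d^k$, so that $d\le R^\eta$. Sample the hash family of Lemma~\ref{lem:random}, for which $Q=dR^2$ and $\kappa=O(R^\eta)$. Set
\[
\ell=R,\qquad M=\sqrt{\frac R{20d}},\qquad
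L=\frac M\kappa=\Omega(R^{1/2-2\eta}).
\]
Then~\eqref{eq:condition} holds, and the family is $(L,\ell,M)$-good with probability $1-o(1)$. The system of Section~\ref{sec:switch} is $(T,W)$-slotted, with $T=O(R^{2\eta})$ and $W=Q\le R^{2+\eta}$.

Keep only $2|\Sigma|\le2TW^2$ networks, sampled independently and uniformly. Apply Lemma~\ref{lem:embed}, placing each bundle on its matching by an independent uniformly random injection. The resulting instance has
\[
n=O\bigl(R^{2\eta+(2+\eta)(1+\eta)}\log R\bigr)=O(R^{2+6\eta})
\]
vertices, and the reduction takes polynomial time.

Suppose $\varphi$ is satisfiable. Take the switches from Lemma~\ref{lem:yes} and all router edges. This subgraph is safely connected and has $TQR+O(n)=O(TQR)$ edges. A vertex lies on at most $W$ matchings. On each of them, independently, its edge receives a chosen switch with probability $R/W$. By the Chernoff bound, it meets at least $6R$ chosen switch edges with probability at most $2^{-6R}$. So with probability $1-o(1)$ the maximum degree is $O(R)$.

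Suppose $\varphi$ is unsatisfiable and the hash family is good. By Lemma~\ref{lem:no}, a fixed set of at most $LQR/10$ switches connects all sampled networks with probability at most $2^{-2|\Sigma|}$. There are at most $2^{|\Sigma|}$ such sets. So with probability $1-o(1)$, every safely connected subgraph has more than $LQR/10$ edges. Its maximum degree is then $\Omega(LQR/n)=\Omega(LR^{1-6\eta})$.

The gap is $\Omega(L/T)$ for the number of edges and $\Omega(LR^{-6\eta})$ for the degree. Both are
\[
\Omega(R^{1/2-8\eta})=\Omega\bigl(n^{(1/2-8\eta)/(2+6\eta)}\bigr).
\]
The exponent exceeds $1/4-\epsilon$ when $k$ is large enough. An $n^{1/4-\epsilon}$-approximation would therefore decide 3SAT with bounded error.
\end{proof}

In \emph{bulk-robust $s$--$t$ connection}~\cite{ASZ} we are given a graph, two vertices $s,t$, and an explicit list of sets of edges that may fail. We want a cheapest subgraph in which $s$ and $t$ stay connected after any one of these sets is removed.

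\begin{corollary}\label{cor:bulk}
Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, bulk-robust $s$--$t$ connection on undirected $n$-vertex graphs with unit costs has no polynomial-time $n^{1/4-\epsilon}$-approximation for any constant $\epsilon>0$.
\end{corollary}
\begin{proof}
In the instance above, add a vertex $s$ adjacent to all of $U$ and a vertex $t$ adjacent to all of $U'$. The $j$th failure set contains every edge other than $su_j$, $v_jt$ and the edges of $G[S(u_j,v_j)]$. By Lemma~\ref{lem:embed}, the optimum lies between $\OPT$ and $\OPT+O(n)$, where $\OPT$ refers to the sampled system. The gap is thus the same as for the number of edges in Theorem~\ref{thm:general}.
\end{proof}

\subsection{Integrality Gap}

As in the gap instances of~\cite{DW}, we let the LP spread its flow over many disjoint, randomly matched paths. We gain by making the paths longer and by using Lemma~\ref{lem:embed} to fit them on few vertices.

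\begin{theorem}\label{thm:gap}
For every constant $\epsilon>0$, the flow LPs for \CCS{} and \CCD{} have integrality gap $\Omega(n^{1-\epsilon})$.
\end{theorem}
\begin{proof}
Let $W$ be a large power of two, and put $T=1+\log_2W$. The switches are the triples $(\tau,h,y)\in[T]\times[W]\times\mathbb Z_W$, where $\tau$ is the slot and $h$ is the bundle. To generate a random network, choose $h_\tau\in[W]$ and $z_\tau\in\mathbb Z_W$ independently and uniformly for each $\tau$. The network consists of $W$ internally disjoint source--sink paths of length $T$, indexed by $y\in\mathbb Z_W$. The $\tau$th edge of path $y$ is labeled $(\tau,h_\tau,y+z_\tau)$.

Let $A$ contain at most half of all switches, and let $p_\tau$ be its density in slot $\tau$. By the inequality of arithmetic and geometric means, a given path has all its labels in $A$ with probability $\prod_\tau p_\tau\le2^{-T}$. So $A$ connects the network with probability at most $W2^{-T}=1/2$. Sample $2|\Sigma|=2TW^2$ networks independently. A union bound over $A$ shows that, for some outcome, every feasible set has more than $TW^2/2$ switches.

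Apply Lemma~\ref{lem:embed} to this system. The instance has $TW\le n=O(W^{1+2\eta})$ vertices. Every safely connected subgraph has $\Omega(W^2)$ edges, and hence maximum degree $\Omega(W^2/n)$.

Now give each router edge capacity $1$ and each switch edge capacity $1/W$. For a pair $u_j,v_j$, lift each of the $W$ paths of network $j$ to a simple path in the safe set, and send $1/W$ units along it. A switch edge lies on at most one of these paths, and a router edge carries at most one unit in total. Every other pair can use a path of router edges. This fractional solution has total capacity $TW+O(n)=O(n)$. A vertex meets at most $W$ switch edges, so its fractional degree is $O(1)$.

Both gaps are therefore $\Omega(W^2/n)=\Omega(n^{2/(1+2\eta)-1})$, which is $\Omega(n^{1-\epsilon})$ for $\eta\le\epsilon/4$.
\end{proof}

\end{document}
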